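# A short proof of the diameter asymptotics in ultra-small scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna, Garavaglia and van der Hofstad determined the first-order asymptotics of the diameter of the configuration model and of the preferential attachment model with power-law exponent $\tau\in(2,3)$. We give a short, self-contained proof of both theorems, under the original hypotheses. The lower bound comes from a fractional moment inequality for the growth of one ball, together with a bounded-differences estimate. The upper bound comes from one exploration, which leads from an arbitrary vertex to a fixed hub. No paths are counted, and no earlier result on distances is used.

## 1. Introduction and results

We consider two random graphs on $[n]=\{1,\dots,n\}$ whose degrees have finite mean and infinite variance. This section defines them and states the theorems of Caravenna, Garavaglia and van der Hofstad [4], which we then reprove. An event holds *with high probability* (whp) if its probability tends to $1$ as $n\to\infty$.

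### 1.1. Configuration model and main result

Let $d_1,\dots,d_n$ be positive integers, depending on $n$, with even sum $\ell_n$. Give $d_i$ half-edges to vertex $i$, and match all half-edges uniformly at random. The resulting multigraph is $\mathrm{CM}_n$. Let $p_k^{(n)}$ be the proportion of vertices of degree $k$, and $F_n(x)$ the proportion of degree at most $x$.

**Condition 1.1 (Degree regularity).** There is a probability mass function $(p_k)$ with finite mean such that $p_k^{(n)}\to p_k$ for each $k$, and $\ell_n/n\to\sum_k kp_k$.

**Condition 1.2 (Polynomial tails).** For each $\eta>0$ there are $\alpha>1/2$ and $c_1,c_2>0$ such that, for all $n$,
$$1-F_n(x)\ge c_1x^{-(\tau-1+\eta)}\quad(1\le x\le n^\alpha),\qquad 1-F_n(x)\le c_2x^{-(\tau-1-\eta)}\quad(x\ge1).$$

Put $d_{\min}=\min\{k:p_k>0\}$.

**Theorem 1.3 (Diameter of the configuration model).** *Assume Conditions 1.1 and 1.2 with $\tau\in(2,3)$, and assume that $d_i\ge d_{\min}\ge3$ for all $i$. Then*
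$$\frac{\operatorname{diam}(\mathrm{CM}_n)}{\log\log n}\xrightarrow{\ \mathbb P\ }\frac2{\log(d_{\min}-1)}+\frac2{|\log(\tau-2)|}.$$

### 1.2. Preferential attachment model and main result

**Definition 1.4 (Preferential attachment model).** Fix $m\in\mathbb N$ and $\delta>-m$. The vertices $t=1,\dots,n$ arrive in order, and each creates $m$ edges, one at a time. Let $\deg$ denote the degree just before the $j$-th edge of $t$ is created. This edge joins $t$ to $u\in[t]$ with probability proportional to
$$\deg(u)+\delta\quad\text{if }u<t,\qquad\qquad \deg(t)+1+j\delta/m\quad\text{if }u=t.$$
We call $t$ the *owner* of the edge and $u$ its *target*. The resulting multigraph is $\mathrm{PA}_n$.

**Theorem 1.5 (Diameter of the preferential attachment model).** *Let $m\ge2$, $\delta\in(-m,0)$ and $\tau=3+\delta/m$. Then*
$$\frac{\operatorname{diam}(\mathrm{PA}_n)}{\log\log n}\xrightarrow{\ \mathbb P\ }\frac2{\log m}+\frac4{|\log(\tau-2)|}.$$

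The same estimates give the third theorem of [4].

**Theorem 1.6 (Typical distance).** *In the setting of Theorem 1.5, let $V_1,V_2$ be independent uniform vertices. Then $\operatorname{dist}(V_1,V_2)/\log\log n\to4/|\log(\tau-2)|$ in probability.*

### 1.3. Structure of the paper and heuristics

Section 2 derives the theorems, for both models at once, from four statements about the exploration of a single vertex. Sections 3 and 4 verify the two statements behind the lower bound. Sections 5 and 6 verify the two behind the upper bound.

- *Lower bound.* With probability $n^{-o(1)}$, the ball around a vertex grows at the minimal rate until it has nearly $\log n$ vertices. From then on its growth is at most doubly exponential. So, on average, $n^{1-o(1)}$ vertices have a ball of size $n^{o(1)}$ at almost half the claimed diameter. Their number is concentrated, because one edge hardly changes it. For a deterministic reason, so many vertices with small balls cannot all be close together.

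- *Upper bound.* From every vertex, growth at the minimal rate produces slightly more than $\log n$ unexplored edges. A supply of $y\log n$ unexplored edges can be exchanged for about $y^{1/(\tau-2)}\log n$ of them, with negligible risk of failure. The exchange costs one step in $\mathrm{CM}_n$ and two in $\mathrm{PA}_n$. Once there are $\sqrt n$ unexplored edges, one of them leads to a fixed hub.

### 1.4. Links to the literature and comments

Typical distances for $\tau\in(2,3)$ were studied in [13, 11] for the configuration model and in [7, 6] for preferential attachment. Upper bounds of order $\log\log n$ on the diameter appear in [12, 7], and the sharp constants are due to [4]. See [10] for a textbook account of distances in both models. For $\delta>0$, Du, Gong, Li and Zhu [8] obtain the logarithmic diameter from the typical distance, by combining neighborhood growth with sprinkling.

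The closest work is [4], and the geometric picture is taken from there: the extremal vertices have minimally branching neighborhoods, and few collisions occur early in an exploration. The lower bound in [4] needs a second moment computation for these neighborhoods, truncated path counting as in [6], and a decoupling of paths from neighborhoods. Here these are replaced by Statement 2.2 and Lemma 2.3. The upper bound in [4] leads each vertex to a core of high-degree vertices, and quotes the diameter of the core from [12, 7]. Here both tasks are done by repeating one step, and there is no core.

Several other ingredients are borrowed.

- Climbing through vertices of increasing degree goes back to [13, 11], and the use of young vertices as connectors is from [7].
- Counting collisions is classical [2], as is the switching martingale [15].
- Statement 2.2 is modeled on the doubly exponential growth of infinite-mean branching processes [5].
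- We make the edges of $\mathrm{PA}_n$ conditionally independent by the Pólya urn representation of [1]. See [3] for a precursor and [9] for the version with loops and negative $\delta$. Almost sure asymptotics for the urn weights are in [14]. This representation removes the need for the conditioning arguments of [4].

We prove everything we need about the urn in Section 4.1.

## 2. General structure of the proofs

Write $L=\log\log n$, and
$$(b,\ c_{\rm dist})=\begin{cases}(d_{\min}-1,\ 1)&\text{for }\mathrm{CM}_n,\\ (m,\ 2)&\text{for }\mathrm{PA}_n.\end{cases}$$
Both diameter theorems then assert that
$$\frac{\operatorname{diam}}{L}\xrightarrow{\ \mathbb P\ }\frac2{\log b}+\frac{2c_{\rm dist}}{|\log(\tau-2)|}.\tag{2.1}$$
We fix $\varepsilon\in(0,1)$ and take $n$ large. The positive constants $c,C$ may change from line to line. The set of vertices within distance $j$ of $v$ is $B_j(v)$.

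For $\mathrm{PA}_n$, put $\gamma=1/(\tau-1)\in(\frac12,1)$. Section 4.1 constructs a random *environment*, which does not depend on $n$ and assigns a number $w_u>0$ to each vertex $u$. Given the environment, the targets of the $mn$ edges are independent. **Throughout, we condition on the environment**, taken from a set of probability one, and constants may depend on it. Convergence in probability for almost every environment implies the unconditional convergence, by bounded convergence.

### 2.1. Lower bound

Define the *mass* of a vertex set $A$ by
$$Z(A)=\sum_{u\in A}d_u\quad\text{for }\mathrm{CM}_n,\qquad Z(A)=\sum_{u\in A}(n/u)^\theta\quad\text{for }\mathrm{PA}_n,$$
where $\theta=\sqrt{\gamma(1-\gamma)}$. In both cases $Z(A)\ge|A|$.

For a given vertex $v$, write $B_j=B_j(v)$, $B_{-1}=\varnothing$ and $Z_j=Z(B_j)$. Let $\mathcal F_j$ be generated by the list of all labeled edges with an endpoint in $B_{j-1}$. This list determines $B_0,\dots,B_j$. Put
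$$k^-=\lfloor(1-\varepsilon)L/\log b\rfloor.$$

**Statement 2.1 (Slow start).** *There is a deterministic set of $n^{1-o(1)}$ vertices $v$ for which, uniformly, $\mathbb P(Z_{k^-}\le\log n)\ge n^{-o(1)}$.*

**Statement 2.2 (Growth of the mass).** *Let $0<\rho<(\tau-2)^{1/c_{\rm dist}}$. There are $c,C>0$ such that, for all $v$ and $j$,*
$$\mathbb E[Z_{j+1}^\rho\mid\mathcal F_j]\le C(\log n)^2Z_j\qquad\text{on }\{Z_j\le n^c\}.$$

The following deterministic lemma lets us pass from one vertex to two.

**Lemma 2.3 (Slow vertices).** *Let $r\in\mathbb N$ and $D\ge1$. Call a vertex $v$ of a finite multigraph* slow *if $|B_r(v)|\le D$.*

(a) *At most $D^{2r}$ slow vertices lie at distance less than $2r$ from a given slow vertex.*

(b) *Adding or deleting an edge changes the number of slow vertices by at most $2D^r$.*

*Proof.* Call $u$ *light* if $|B_1(u)|\le D$, and call a path light if all its vertices are light. By induction on $\ell$, the light paths of length at most $\ell$ from a given vertex reach at most $D^\ell$ vertices. Also, every vertex within distance $r-1$ of a slow vertex is light.

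A path of length less than $2r$ between two slow vertices is therefore light. This gives (a).

Adding an edge $xy$ can only enlarge balls. If it makes $v$ cease to be slow, then $x$ or $y$ belonged to $B_{r-1}(v)$ beforehand. In the old graph, $v$ was thus joined to $x$ or $y$ by a light path of length at most $r-1$. This gives (b). ∎

*Proof of the lower bounds.* Fix $\rho$ as in Statement 2.2, and put
$$\bar k=\lfloor(1-\varepsilon)L/|\log\rho|\rfloor,\qquad D=\exp\big((\log n)^{1-\varepsilon/2}\big).$$
Note that $D^{O(L)}=n^{o(1)}$. We claim that, uniformly in $v$ and $j$,
$$\mathbb P\big(|B_{j+\bar k}|\le D\mid\mathcal F_j\big)=1-o(1)\qquad\text{on }\{Z_j\le\log n\}.\tag{2.2}$$
Define $t_0=L$ and $t_{i+1}=(t_i+3L)/\rho$. For $i\le\bar k$ we have
$$t_i\le CL\rho^{-i}\le CL(\log n)^{1-\varepsilon}\le\log D.$$
On $\{Z_{j+i}\le e^{t_i}\}$, Statement 2.2 and Markov's inequality give
$$\mathbb P\big(Z_{j+i+1}>e^{t_{i+1}}\mid\mathcal F_{j+i}\big)\le C(\log n)^2e^{t_i-\rho t_{i+1}}=C/\log n.$$
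Summing over the $O(L)$ values $i<\bar k$ proves (2.2).

Let $X$ be the number of slow vertices, with $r=k^-+\bar k$. By Statement 2.1 and (2.2),
$$\mathbb E X\ge n^{1-o(1)}.$$

To bound the variance, reveal the $O(n)$ edges one at a time. In $\mathrm{CM}_n$, we always pair the first unpaired half-edge. For any two outcomes of one step, the continuations can be coupled so that the final graphs differ by at most two deletions and two insertions. In $\mathrm{PA}_n$, keep all other targets the same. In $\mathrm{CM}_n$, transpose the two candidate partners.

By Lemma 2.3(b), the Doob martingale of $X$ has increments at most $8D^r$ in absolute value. Hence
$$\operatorname{Var}X\le CnD^{2r}=n^{1+o(1)}.$$
By Chebyshev's inequality, $X\ge\frac12\mathbb EX>D^{2r}$ whp. Lemma 2.3(a) then gives $\operatorname{diam}\ge2(k^-+\bar k)$. Letting $\varepsilon\downarrow0$ and $\rho\uparrow(\tau-2)^{1/c_{\rm dist}}$ proves the lower bound in (2.1).

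For Theorem 1.6, take $r=\bar k$ instead. All but $o(n)$ vertices have mass at most $\log n$. So (2.2) with $j=0$ shows that $V_1$ and $V_2$ are slow whp. By Lemma 2.3(a), the probability that both are slow and at distance less than $2\bar k$ is at most $D^{2\bar k}/n=o(1)$. ∎

### 2.2. Upper bound

An *exploration* from $v$ maintains a set $A$ of discovered vertices, initially $\{v\}$. A *stub* is

- in $\mathrm{CM}_n$, an unpaired half-edge at a vertex of $A$;
- in $\mathrm{PA}_n$, an edge whose owner is in $A$ and whose target is unrevealed.

To *open* a stub is to reveal the vertex $U$ at its other end and add it to $A$. The opening is a *collision* if $U$ was already in $A$. A collision uses up $\chi$ stubs, where $\chi=2$ in $\mathrm{CM}_n$ and $\chi=1$ in $\mathrm{PA}_n$. Any other opening uses up one. The *size* $T$ of the exploration is $|A|$ plus the number of openings so far.

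We give the vertices *weights*
$$W_u=d_u\quad\text{for }\mathrm{CM}_n,\qquad W_u=n^\gamma w_u\mathbf 1_{\{u\le n/2\}}\quad\text{for }\mathrm{PA}_n,$$
and write $W(A)=\sum_{u\in A}W_u$. The *hub* $h$ is a fixed vertex of maximal degree in $\mathrm{CM}_n$, and vertex $1$ in $\mathrm{PA}_n$.

An exploration consists of openings and of the *refills* of Statement 2.5. Probabilities in the next two statements are conditional on its history.

**Statement 2.4 (Where a stub leads).** *Let $\sigma\in(\tau-2,1)$. There are $\beta>1/2$ and $c>0$ such that, if $T\le n^{2/3}$ and $h\notin A$, then for any stub:*

(i) $\mathbb P(U\in A)\le n^{-\beta}\,(W(A)+|A|)$;

(ii) $\mathbb P(U\notin A,\ W_U\ge y)\ge cy^{-\sigma}$, *whenever $1\le y\le\sqrt n$ and $W(A)\le y(\log n)^2$*;

(iii) $\mathbb P(U=h)\ge n^{\beta-1}$.

**Statement 2.5 (Refill).** *Let $N\in\mathbb N$, and suppose that $W(A)\ge L^3N$ and $T\le L^2N\le n^{2/3}$. We can add to $A$ at most $2N$ vertices, all within distance $c_{\rm dist}-1$ of $A$, so that with probability at least $1-e^{-N}$ there are then at least $2N$ stubs. This can be done up to $L^2$ times in one exploration.*

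We use Chernoff's bound in the following form. If each of $N$ successive trials succeeds with conditional probability at least $p$, then
$$\mathbb P(\text{fewer than }Np/2\text{ successes})\le e^{-Np/8}.\tag{2.3}$$
When a sequence of trials is broken off early, we complete it with independent trials before applying (2.3).

**Proposition 2.6 (Distance to the hub).** *Fix $1<\lambda<1/(\tau-2)$, and let $1\le K=K_n\le2\log n$. Put*
$$N_0=\lceil K(\log n)^\varepsilon\rceil,\qquad k^+=\Big\lceil\frac{\log(2N_0)}{\log b}\Big\rceil,\qquad J=\Big\lceil\frac L{\log\lambda}\Big\rceil.$$
*Then, uniformly in $v$,*
$$\mathbb P\big(\operatorname{dist}(v,h)>k^++c_{\rm dist}J+2\big)\le CLe^{-K}+o(1/n).$$

*Proof.* Choose $\sigma\in(\tau-2,1/\lambda)$, and set
$$y_0=(\log n)^\varepsilon,\qquad y_{i+1}=\min\{y_i^\lambda,\sqrt n\},\qquad N_i=\lceil Ky_i\rceil.$$
The sequence $(y_i)$ is nondecreasing, and $y_J=\sqrt n$ because $\lambda^J\ge\log n$.

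We stop the exploration as soon as it discovers $h$. We say that it *reaches stage $i$* when it has at least $2N_i$ stubs and $A\subseteq B_{k^++1+c_{\rm dist}i}(v)$. Up to stage $i$, the procedure below has $O(L)$ rounds, each of which increases $T$ by $O(N_i)$. So the conditions on $T$ and on the number of refills in Statements 2.4 and 2.5 always hold.

*Step 1: reaching stage $0$.* In each of $k^+$ rounds, open one by one the stubs present at the start of that round, skipping any that have been used up meanwhile. Break off as soon as there are $2N_0$ stubs or $W(A)\ge L^3N_0$.

There are at most $2N_0k^+\le(\log n)^3$ openings, and $W(A)+|A|\le(\log n)^3$ before each of them. By Statement 2.4(i), the probability of two or more collisions is at most
$$(\log n)^{6}\big(n^{-\beta}(\log n)^3\big)^2=o(1/n).$$

Suppose there is at most one collision. We start with at least $\chi+1$ stubs, and each newly discovered vertex brings at least $b$ new ones. A full round therefore turns $s$ stubs into at least $bs$ stubs, or at least $b(s-\chi)$ if it contains the collision. After $k^+$ full rounds we would have at least $b^{k^+}\ge2N_0$ stubs.

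Hence one of the two break-off conditions is met, with $A\subseteq B_{k^+}(v)$. If it is the condition on $W(A)$, we refill with $N=N_0$. Step 1 thus fails with probability at most $e^{-K}+o(1/n)$.

*Step 2: from stage $i$ to stage $i+1$.* Open $N_i$ of the stubs present at stage $i$, which is possible since each opening uses up at most two. Break off as soon as $W(A)\ge L^3N_{i+1}$.

Until then $W(A)\le y_{i+1}(\log n)^2$. By Statement 2.4(ii), each opening therefore adds at least $y_{i+1}$ to $W(A)$ with conditional probability at least $p=cy_{i+1}^{-\sigma}$. Any $\lceil2L^3K\rceil$ such successes bring $W(A)$ up to $L^3N_{i+1}$, whereas
$$N_ip\ge cKy_i^{1-\lambda\sigma}\ge cK(\log n)^{\varepsilon(1-\lambda\sigma)}\gg L^3K.$$
By (2.3), we obtain $W(A)\ge L^3N_{i+1}$ except with probability $e^{-K}$. Now refill with $N=N_{i+1}$. The radius of $A$ around $v$ has grown by at most $1+(c_{\rm dist}-1)=c_{\rm dist}$. So Step 2 fails with probability at most $2e^{-K}$.

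*Step 3: hitting the hub.* At stage $J$, open $N_J\ge K\sqrt n$ of the stubs present. By Statement 2.4(iii), all of them miss $h$ with probability at most $\exp(-Kn^{\beta-1/2})\le e^{-K}$.

Adding up the failure probabilities completes the proof. ∎

*Proof of the upper bounds.* Take $K=2\log n$, so that $k^+=(1+\varepsilon)L/\log b+O(1)$ and the bound in Proposition 2.6 is $o(1/n)$. A union bound over $v$ shows that, whp,
$$\operatorname{diam}\le2\max_v\operatorname{dist}(v,h)\le\Big(\frac{2(1+\varepsilon)}{\log b}+\frac{2c_{\rm dist}}{\log\lambda}\Big)L+O(1).$$
Letting $\varepsilon\downarrow0$ and $\lambda\uparrow1/(\tau-2)$ proves the upper bound in (2.1).

For Theorem 1.6, take $K=L$ and apply the proposition to $V_1$ and $V_2$. Now $k^+=(\varepsilon+o(1))L/\log b$ and the failure probability is $o(1)$. The same limits give the claim. ∎

It remains to verify the four statements in each model.

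## 3. Lower bound for configuration model

Condition 1.1 gives $3n\le\ell_n\le Cn$, and at least $cn$ vertices of degree $d_{\min}$. We use the basic property of a uniform matching: given the pairs revealed so far in an exploration, the remaining half-edges are matched uniformly.

### 3.1. Proof of Statement 2.1

Let $v$ have degree $d_{\min}$. Pair the half-edges at distance less than $k^-$ from $v$ in breadth-first order. Require each pairing to reach a new vertex of degree $d_{\min}$. This involves $O(b^{k^-})=O((\log n)^{1-\varepsilon})$ pairings, and each complies with conditional probability at least $c$.

The requirement is therefore met with probability at least $\exp(-C(\log n)^{1-\varepsilon})=n^{-o(1)}$. When it is met, $Z_{k^-}=O(b^{k^-})\le\log n$. ∎

### 3.2. Proof of Statement 2.2

Since $\rho<\tau-2$, the upper bound in Condition 1.2 gives $\sum_ud_u^{1+\rho}\le Cn$.

Condition on $\mathcal F_j$, with $Z_j\le\sqrt n$. All half-edges paired so far belong to $B_j$. Each of the at most $Z_j$ unpaired half-edges of $B_j$ is thus matched to a given vertex $u$ with probability at most $d_u/(\ell_n-Z_j-1)\le d_u/n$. Since $x\mapsto x^\rho$ is subadditive,
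$$\mathbb E[Z_{j+1}^\rho\mid\mathcal F_j]\le Z_j^\rho+Z_j\sum_u\frac{d_u}n\,d_u^\rho\le CZ_j.\qquad∎$$

## 4. Lower bound for preferential attachment model

### 4.1. Construction with independent edges

Put $a=1+\delta/m=\tau-2\in(0,1)$, so that $\gamma=1/(1+a)$. Give the $j$-th edge of vertex $t$ the label $e=m(t-1)+j$, and call its target $\xi_e$.

Consider an urn in which the $e$-th draw $\zeta_e$ equals $i\in[e]$ with probability proportional to $a+r_i$, where $r_i$ is the number of earlier draws equal to $i$. In Definition 1.4, the weight of a vertex is the number of earlier edges having it as target, plus $ma$ if $u<t$, or plus $ja$ if $u=t$. We may therefore take $\xi_e=\lceil\zeta_e/m\rceil$.

The *environment* consists of $\psi_1=1$ and independent variables $\psi_i\sim\mathrm{Beta}\big(a,(i-1)(1+a)\big)$ for $i\ge2$. Put $S_0=0$ and $S_k=\prod_{i=2}^k(1-\psi_i)^{-1}$ for $k\ge1$. Then $S_k\ge S_1=1$ for $k\ge1$, and $S_i-S_{i-1}=\psi_iS_i$.

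**Lemma 4.1 (Urn representation; cf. [1, 9, 14]).** *Given the environment, let the $\zeta_e$ be independent, with*
$$\mathbb P(\zeta_e=i)=\frac{S_i-S_{i-1}}{S_e}=\psi_i\prod_{l=i+1}^e(1-\psi_l),\qquad i\in[e].$$
*Averaged over the environment, $(\zeta_e)$ has the law of the urn.*

*Proof.* Condition on $\zeta_1,\dots,\zeta_{e-1}$, and let $R_i=\sum_{l\le i}(a+r_l)$. The likelihood of these draws is $\prod_{i=2}^e\psi_i^{r_i}(1-\psi_i)^{q_i}$, where
$$q_i=\#\{l:i\le l<e,\ \zeta_l<i\}=r_1+\dots+r_{i-1}-(i-1).$$
So $\psi_2,\dots,\psi_e$ are conditionally independent, with $\psi_i\sim\mathrm{Beta}(a+r_i,R_{i-1})$. The conditional probability that $\zeta_e=i$ is therefore
$$\frac{a+r_i}{R_i}\prod_{l=i+1}^e\frac{R_{l-1}}{R_l}=\frac{a+r_i}{R_e}.\qquad∎$$

**Lemma 4.2 (Regularity of the environment; cf. [14]).** *Almost surely there is $\Lambda\in(0,\infty)$ such that, as $k\to\infty$,*
$$\psi_k=O\big((\log k)/k\big),\qquad S_k=\Lambda k^{1-\gamma}\big(1+O(k^{-1/3})\big).$$

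*Proof.* Since $a<1$, the law $\mathrm{Beta}(a,s)$ is stochastically smaller than $\mathrm{Beta}(1,s)$. Hence $\mathbb P(\psi_k>x)\le e^{-(k-1)x}$, and the first claim follows from the Borel–Cantelli lemma.

The same bound gives $\operatorname{Var}\psi_k=O(k^{-2})$, so $\sum_kk^{1/3}(\psi_k-\mathbb E\psi_k)$ converges almost surely. By partial summation, $\sum_{i>k}(\psi_i-\mathbb E\psi_i)=O(k^{-1/3})$. Moreover,
$$\mathbb E\psi_i=\frac{1-\gamma}i+O(i^{-2}),\qquad-\log(1-\psi_i)=\psi_i+O\big((\log i)^2/i^2\big).$$
Summing over $2\le i\le k$ gives $\log S_k=(1-\gamma)\log k+\text{const}+O(k^{-1/3})$. ∎

Fix such an environment, and put $w_u=S_{mu}-S_{m(u-1)}$. For $t,u\in[n]$ and any edge $e$ owned by $t$, Lemma 4.2 gives
$$ct^{1-\gamma}\le S_e\le w_1+\dots+w_t\le Ct^{1-\gamma},\qquad w_u\le Cu^{-\gamma}\log n.\tag{4.1}$$
By Lemma 4.1, the targets are independent, $\xi_e\le t$, and
$$\mathbb P(\xi_e=u)\le w_u/S_e,\qquad\text{with equality if }u<t.\tag{4.2}$$
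Writing $x_u=n/u$, we conclude that
$$\mathbb P(\xi_e=u)\le C\,\frac{\log n}n\,x_u^\gamma\,x_t^{1-\gamma}.\tag{4.3}$$

We also need the law of the targets given $\mathcal F_j$. Call an edge *unlisted* if it has no endpoint in $B_{j-1}$. An atom of $\mathcal F_j$ fixes the targets of the listed edges, and only requires the other targets to avoid $B_{j-1}$. So the targets of the unlisted edges are conditionally independent, each being conditioned to avoid $B_{j-1}$.

Since $\gamma>\theta$,
$$\sum_{u\in B_j}x_u^\gamma\le Z_j^{\gamma/\theta}.\tag{4.4}$$
If $Z_j\le n^{\theta/2}$, then (4.1), (4.2), (4.4) and $S_e\ge1$ show that the excluded set $B_{j-1}$ has probability at most $Cn^{-\gamma/2}\log n\le\frac12$. Consequently,
$$\text{on }\{Z_j\le n^{\theta/2}\},\text{ the bound (4.3) holds for unlisted edges conditionally on }\mathcal F_j.\tag{4.5}$$

### 4.2. Proof of Statement 2.1

Let $g=\lfloor n/(\log n)^3\rfloor$, and define the windows
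$$I_j=\big(n-(j+1)g,\ n-jg\big]\subseteq(n/2,n],\qquad0\le j\le k^-.$$
By Lemma 4.2, $\sum_{u\in I_j}w_u\ge cgn^{-\gamma}-Cn^{2/3-\gamma}$. So an edge owned by a vertex of $I_j$ has its target in $I_{j+1}$ with probability at least $(\log n)^{-4}$.

Take $v\in I_0$. Let $E_j\in\mathcal F_j$ be the event that, for each $i\le j$, the layer $B_i\setminus B_{i-1}$ lies in $I_i$ and has at most $m^i$ vertices. Then $E_0$ holds, and $Z_j\le4m^j\le\log n$ on $E_j$.

On $E_j$, the event $E_{j+1}$ follows from two conditionally independent events.

- *Every unlisted edge owned by a vertex of $B_j$ has its target in $I_{j+1}$.* There are at most $m^{j+1}$ such edges. Conditioning a target to avoid $B_{j-1}$ only raises its chance of lying in $I_{j+1}$. So this event has conditional probability at least $(\log n)^{-4m^{j+1}}$.

- *No unlisted edge owned by a vertex outside $B_j$ has its target in $B_j$.* Only the $m(j+1)g$ edges owned by $I_0\cup\dots\cup I_j$ can reach $B_j$. By (4.5), this event fails with conditional probability at most $CLg\,|B_j|(\log n)/n\le\frac12$.

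Multiplying over $j<k^-$, and using $m^{k^-}\le(\log n)^{1-\varepsilon}$, we obtain
$$\mathbb P(E_{k^-})\ge2^{-k^-}\exp\big(-8Lm^{k^-}\big)=n^{-o(1)}.$$
Since $|I_0|=n^{1-o(1)}$, this proves the statement. ∎

### 4.3. Proof of Statement 2.2

As $Z_{j+1}\ge1$, it suffices to prove the inequality for $\rho=\sqrt{\tau-2}$. For this value,
$$\theta=\rho\gamma,\qquad\rho\theta=1-\gamma,\qquad1-\gamma<\theta<\gamma.$$
Condition on $\mathcal F_j$, with $Z_j\le n^{\theta/2}$. Let $Y$ be the set of owners of unlisted edges with target in $B_j$. Let $O$ be the set of targets of unlisted edges with owner in $B_j$. Then $B_{j+1}\subseteq B_j\cup Y\cup O$.

For $Y$ we use the first moment. By (4.5), (4.4) and $1-\gamma+\theta<1$,
$$\mathbb E[Z(Y)\mid\mathcal F_j]\le C\frac{\log n}n\sum_{u\in B_j}x_u^\gamma\sum_{t\in[n]}x_t^{1-\gamma+\theta}\le C(\log n)\,Z_j^{1/\rho}.$$
For $O$ we use subadditivity, which gives $Z(O)^\rho\le\sum_{u\in O}x_u^{1-\gamma}$. By (4.5) and $1-\gamma<\theta$,
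$$\mathbb E[Z(O)^\rho\mid\mathcal F_j]\le C\frac{\log n}n\sum_{t\in B_j}x_t^{1-\gamma}\sum_{u\in[n]}x_u\le C(\log n)^2Z_j.$$
Finally, $Z_{j+1}^\rho\le Z_j^\rho+Z(Y)^\rho+Z(O)^\rho$. Jensen's inequality for the middle term completes the proof. ∎

## 5. Upper bound for configuration model

### 5.1. Proof of Statement 2.4

The partner of the stub is uniform among the other unpaired half-edges. Their number lies between $n$ and $Cn$, and they include all half-edges outside $A$.

For (i), the probability is thus at most $W(A)/n$.

For (ii), Condition 1.2 with $\eta=\sigma-(\tau-2)$ provides at least $cny^{-1-\sigma}$ vertices of degree at least $y$. Those outside $A$ carry at least
$$cny^{-\sigma}-y(\log n)^2\ge\tfrac c2\,ny^{-\sigma}$$
half-edges, because $y^{1+\sigma}\le n^{(1+\sigma)/2}$ and $\sigma<1$.

For (iii), Condition 1.2 gives $d_h\ge n^\alpha$ with $\alpha>1/2$. Any $\beta\in(\frac12,\min\{\alpha,1\})$ therefore works. ∎

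### 5.2. Proof of Statement 2.5

Nothing needs to be added to $A$. Each opening pairs two half-edges, so there are already at least $W(A)-2T\ge(L^3-2L^2)N\ge2N$ stubs. ∎

## 6. Upper bound for preferential attachment model

The exploration only reveals targets of individual edges. Given its history, the unrevealed targets are therefore independent and keep their original laws.

### 6.1. Proof of Statement 2.4

Take $\beta\in(\frac12,\gamma)$. Let the stub be the edge $e$, with owner $t$. Since $h\notin A$, we have $t\ge2$.

For (i), if $u\le n/2$, then $\mathbb P(U=u)\le w_u=n^{-\gamma}W_u$, because $S_e\ge1$. If $u>n/2$, then either $t<u$ and the probability is zero, or (4.3) bounds it by $C(\log n)/n\le n^{-\gamma}$. Now sum over $u\in A$.

For (iii), we have $\mathbb P(U=1)=w_1/S_e\ge cn^{\gamma-1}$.

For (ii), use (4.1) to fix $c_0>0$ with $w_1+\dots+w_s\ge c_0s^{1-\gamma}$ for all $s\ge1$. Choose $\kappa\in(0,\frac12]$ with $\kappa^\gamma\le c_0/4$, and set
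$$s=\min\big\{t-1,\ \lfloor\kappa ny^{-1/\gamma}\rfloor\big\}.$$
Since $y\le\sqrt n$ and $\gamma>1/2$, we have $1\le s\le n/2$ and $s/t\ge cy^{-1/\gamma}$. We discard two kinds of vertices from $[s]$.

- Those with $W_u<y$ contribute at most $syn^{-\gamma}\le\kappa^\gamma s^{1-\gamma}\le c_0s^{1-\gamma}/4$ to $w_1+\dots+w_s$.
- Those in $A$ contribute at most $n^{-\gamma}W(A)\le n^{1/2-\gamma}(\log n)^2\le c_0/4$.

The remaining vertices contribute at least $c_0s^{1-\gamma}/2$. By (4.1) and (4.2), the target is one of them with probability at least
$$c\,(s/t)^{1-\gamma}\ge cy^{-(1-\gamma)/\gamma}=cy^{-(\tau-2)}\ge cy^{-\sigma}.\qquad∎$$

### 6.2. Proof of Statement 2.5

Split $(n/2,n]$ in advance into $\lfloor L^2\rfloor$ blocks, each with at least $n/(3L^2)$ vertices. Each refill uses a new block. Since $|A|\le n^{2/3}$, this block has at least $n/(4L^2)$ vertices outside $A$, and none of the edges they own has been revealed.

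Reveal the target of the first edge of each of these vertices. By (4.1) and (4.2), these targets lie in $A\cap[1,n/2]$ independently, each with probability at least
$$\frac{n^{-\gamma}W(A)}{Cn^{1-\gamma}}\ge\frac{cL^3N}n.$$
The expected number of successes is at least $cLN$. By (2.3), there are at least $2N$ of them, except with probability $e^{-N}$.

Add $2N$ of the successful vertices to $A$. Each is adjacent to the previous set $A$. Since $m\ge2$, each has an unrevealed second edge, which is now a stub. ∎

This completes the proofs of Theorems 1.3, 1.5 and 1.6.
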